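# Saddlepoint approximations over the whole range of a permutation statistic for complete block designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood ratio like statistic for $b$ complete blocks of size $k$ takes values in $[0,\log k!]$, but saddlepoint approximations to its permutation tail have been justified only below $\log k$. We give a modified approximation with relative error $O(1/b)$ uniformly on the whole closed range, for every $k\ge3$. The usual formulas lose this accuracy above $\log k$, where their error has order $b^{-1/2}$. Adding a term for each type of facet of the support restores it, away from finitely many levels. Our conditions hold with high probability when the errors have a bounded density and finite moments.

## 1. Introduction

Permutation tests for randomized blocks go back to Fisher (1935), and Robinson (1982) gave a saddlepoint approximation for blocks of size two. Kolassa and Robinson (2011) approximated the tail of a multivariate likelihood ratio like statistic by integrating the formal saddlepoint density, with the saddlepoint confined to a compact set. Samonenko and Robinson (2015), cited as SR, introduced such a statistic $\Lambda$ for complete block designs. Their Theorem 4 gives Lugannani–Rice and Barndorff-Nielsen approximations to $\mathrm P(\Lambda\ge\lambda)$, with relative error $O(1/b)$, for $\lambda<\log k-\varepsilon$. We know of no later result on a larger range.

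The maximum of $\Lambda$ is $\log k!$, so the proportion of the range covered tends to zero as $k$ grows. At $\log k$ the level sets touch the boundary of the polytope supporting the treatment means. Beyond that level the saddlepoint is unbounded, and near a facet only a few blocks are effectively random.

We show that the error of the saddlepoint density factorizes into the errors of $k-1$ paired designs, formed from the gaps between adjacent ordered observations. Correcting for these gives our main result, Theorem 2: relative error $O(1/b)$ for all $0\le\lambda\le\log k!$. We also prove that the formulas of SR cannot be extended past $\log k$ with their stated error, and we find the term they omit.

Barndorff-Nielsen and Klüppelberg (1999) studied saddlepoint approximations at the boundary for log-concave densities. Niu, Ray Choudhury and Katsevich (2024) obtained vanishing relative error for the scalar sign-flipping test. Our division into cells follows Kolassa and Robinson (2011). The constants in our boundary term are differences between a Shtarkov sum and a Jeffreys integral, two quantities compared by Grünwald and Harremoës (2009). For the multinomial Shtarkov sum, a second term of relative order $n^{-1/2}$ was found by Szpankowski (1998).

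Section 2 gives the notation and conditions, Section 3 describes the behaviour near the boundary, and Section 4 states the approximations. Proofs are in Sections 5 and 6.

## 2. The statistic $\Lambda$ and the gaps of the design

Fix $k\ge3$ and put $d=k-1$. Let $a_{i1}<\dots<a_{ik}$ be the centred observations in block $i$. Under $\mathrm P$ the blocks are permuted independently and uniformly. The statistic $\Lambda$ is the Legendre transform of the average cumulant generating function, evaluated at the treatment means. For $1\le l\le d$ put
$$g_{il}=a_{i,l+1}-a_{il},\quad g_{\cdot l}=\sum_ig_{il},\quad g_{*l}=\min_ig_{il},\quad R_i=1+a_{ik}-a_{i1}.$$

For a permutation $\pi$ let $D_{il}(\pi)=\sum_{j\le l}(a_{i\pi(j)}-a_{ij})\ge0$. The vector $D=\sum_iD_i(\pi_i)$ is an invertible affine function of the treatment means. Let $\mathcal C(E)$ count the arrangements $(\pi_1,\dots,\pi_b)$ with $D\in E$. Define
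$$K(\theta)=\sum_i\log\sum_\pi e^{-\theta\cdot D_i(\pi)},\quad s(\theta)=-K'(\theta),\quad V=K'',\quad H=K+\theta\cdot s(\theta),$$
and the concave function $H^*(s)=\inf_\theta\{K(\theta)+\theta\cdot s\}$. Summation by parts gives $b\Lambda=b\log k!-H^*(D)$. Write $\mathrm P_\theta$ for the law with weights $e^{-\theta\cdot D-K(\theta)}$.

Let $\theta^I$ be $\theta$ with the coordinates in $I$ set to $\infty$, and take $\infty\cdot0=0$. This restricts the design to the face $D_I=0$, which is a product of smaller block designs. A superscript $I$ refers to that face, and $\theta^l$ means $\theta^{\{l\}}$.

The treatment means are increasing on
$$\mathcal D=\{s\ge0:\ g_{\cdot l}+s_{l-1}-2s_l+s_{l+1}\ge0\text{ for all }l\},\qquad s_0=s_k=0.$$
By Theorem 1 of SR, the saddlepoint equation has a solution exactly in the interior of the polytope. Applying this on each face and using symmetry, $s(\theta)$ maps $[0,\infty]^d$ one-to-one onto $\mathcal D$, and $H^*(s(\theta))=H(\theta)$.

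Put $h=b(\log k!-\lambda)$, $E_h=\{s\in\mathcal D:H^*(s)\le h\}$ and $r(s(\theta))=(2\pi)^{-d/2}|V(\theta)|^{-1/2}e^{H(\theta)}$. Under (G0) below, the tail probability and the saddlepoint integral are
$$P(\lambda)=\mathrm P(\Lambda\ge\lambda)=k!^{1-b}\mathcal C(E_h),\qquad \hat P(\lambda)=k!^{1-b}\int_{E_h}r(s)\,ds .$$

The $l$th *paired design* has blocks of size two with differences $g_{il}$. Its counting measure $\mathcal C_l$ counts the subset sums $g_l(U)=\sum_{i\in U}g_{il}$. Let
$$K_l(\theta)=\sum_i\log(1+e^{-\theta g_{il}}),\qquad v_l=K_l'',$$
and define $H_l,H_l^*,r_l$ from $K_l$ as above.

Fix $\nu=200$, $\eta=1/\nu$ and $p=500$; these values are not optimized. We assume the following for a constant $M\ge1$, all $l\ne m$ and all $x,y>0$.

- **(G0)** No arrangement makes two treatment means equal.
- **(G1)** $\sum_iR_i^p1\{g_{il}\le x\}\le Mb\min(x,1)$.
- **(G2)** $\sum_iR_i^p1\{g_{il}\le x,\ g_{im}\le y\}\le Mbxy(x/y+y/x)^\eta$.
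- **(G3)** For $1\le\sigma\le b$ and $|\xi|\le M^{-1}(b/\sigma)^p$,
$$\sum_ie^{-\sigma g_{il}}\{1-\cos(\xi\sigma g_{il})\}\ge M^{-1}(b/\sigma)\min(\xi^2,1).$$

**Lemma 1.** *Suppose the observations are block effects plus independent errors with a common bounded density and finite moments of all orders. Then the probability that (G0)–(G3) fail tends to zero as $M\to\infty$, uniformly in large $b$.*

Thus, under this model, the bounds of Section 4 hold in probability. From now on $b$ is large, and constants depend only on $k$, $M$ and, where it appears, $\varepsilon$.

## 3. The properties of $\Lambda$ near the boundary

The results of this section also apply to each face and each paired design. For $\theta\in[0,\infty]^d$ put
$$\sigma_l=\max\{1,\min(\theta_l,b)\},\qquad N_l=\frac b{\sigma_l}e^{-(\theta_l-b)_+g_{*l}},\qquad \varepsilon_l=\frac1{\sigma_l}\Big(\frac{\sigma_l}{\sigma_-}\Big)^\eta,$$
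where $\sigma_-$ and $\sigma_+$ are the smallest and largest $\sigma_l$. Let $N=b/\sigma_+$ and $\nabla^\alpha=\prod\sigma_m^{\alpha_m}\partial_m^{\alpha_m}$. *Scaled* lengths are measured in the coordinates $\sigma_ls_l$. Let $\bar V_{lm}=V_{lm}/\sqrt{v_lv_m}$, read as $\delta_{lm}$ if $\theta_l$ or $\theta_m$ is infinite, and let $q=|\bar V|^{1/2}$.

**Lemma 2.** *For $|\alpha|\le p-3$ the following hold.*

(a) *$\nabla^\alpha\{K(\theta)-K(\theta^l)\}$ and $\nabla^\alpha K_l$ are $O(N_l)$.*

(b) *$\nabla^\alpha\{K(\theta)-K(\theta^l)-K_l(\theta_l)\}=O(N_l\varepsilon_l)$. If $k=3$ and $\sigma_-=O(1)$, we may take $\varepsilon_l=1/\sigma_l$.*

(c) *$\sigma_ls_l\asymp\sigma_l^2v_l\asymp N_l$, the eigenvalues of $\bar V$ are $\asymp1$, and $\nabla^\alpha\{\bar V(\theta)-\bar V(\theta^l)\}=O(\sigma_l^{-1+\eta})$.*

*Parts (a) and (b) also hold for $H$, with $b/\sigma_l$ in place of $N_l$. If $\sigma_-\ge b^{3/4}$, both $\varepsilon_l$ and $\sigma_l^{-1+\eta}$ may be replaced by $b^{-2}$.*

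Since $H\ge K\ge K_l\ge cN_l$, it follows that
$$1+\sqrt{bs_l}\asymp b/\sigma_l\le C(1+H),\qquad \partial H^*/\partial s_l=\theta_l\le C\sqrt{b/s_l}.\tag{1}$$
So $H^*$ is Lipschitz on $\mathcal D$ in the coordinates $\sqrt{bs_l}$. For vectors $j$ of nonnegative integers, define the *cells* $B_j$ and their sizes $e_j$ by
$$B_j=\{s:j_l\le\sqrt{bs_l}<j_l+1\text{ for all }l\},\qquad e_j=\prod_l(1+j_l)^{-1/2}\exp\Big(\sup_{B_j\cap\mathcal D}H^*\Big).$$

**Lemma 3.** (a) *$\mathcal C(B_j\cap\mathcal D)+\int_{B_j\cap\mathcal D}r\le Ce_j$. If all $j_l\ge1$, then on $B_j\cap\mathcal D$ we have $r\asymp e_j/|B_j|$, and $\log r$ is Lipschitz in scaled coordinates.*

(b) *There are a constant $N_0$ and a function $\varrho(\theta)=1+O(1/N)$ with the following property. If $N\ge N_0$, $N^{-\nu}\le\delta\le C$, and $Q$ is a box with scaled sides $\asymp N^{-\nu}$ within scaled distance $O(\delta)$ of $s=s(\theta)$, then*
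$$\mathcal C(Q)=|Q|\,r(s)\{\varrho(\theta)+O(\delta)\}.$$

(c) *Let $\varrho_l$ be this function for the $l$th paired design. Let $\varrho_l^*(s)$ be its value at the saddlepoint of $s$ for $s\le g_{\cdot l}/2$, and $1$ otherwise. For $N\ge N_0$, enlarged if necessary, $\varrho(\theta)$ differs from both $\prod\varrho_l(\theta_l)$ and $\prod\varrho_l^*(s_l)$ by $O(N^{-\nu}+\max_l\varepsilon_l/N_l)$.*

We shall often *tile* a cell by boxes as in (b). If $E\subset B_j\cap\mathcal D$ is convex, the boxes within scaled distance $\delta$ of its boundary fill a fraction $O(\delta)$ of the cell, and so carry mass $O(\delta e_j)$. In particular,
$$\mathcal C(E)=\int_Er\varrho\,ds+O(e_jN^{-\nu}).\tag{2}$$
This also applies to $B_j\cap E_h$, which is a difference of convex sets.

The values of $\Lambda$ at $\theta\in\{0,\infty\}^d$ form the set
$$\mathcal K=\{\log(k!/k_1!\cdots k_n!):k_1+\dots+k_n=k\}.$$
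Put $\Delta=1+b\operatorname{dist}(\lambda,\mathcal K)$ and $\Upsilon=1+\min(h,b\lambda)$. Let $\mathcal S=\Upsilon^{(d-2)/2}$ if $d\ne2$, and $\mathcal S=\log(3\Upsilon/\Delta)$ if $d=2$. Finally let $w_l=\sqrt b\min(\theta_l,\theta_l^{-1/2})$.

**Lemma 4.** *For $h$ greater than a constant $h_0$, we have $\int_{E_h}r\ge ce^h\mathcal S$. Choose any $\theta^{(j)}$ with $s(\theta^{(j)})\in B_j$. Let $\psi(\theta)>0$ change by a bounded factor whenever the $\sigma_l$ and $1+|w|$ do. Then*
$$\sum_{B_j\cap E_h\ne\emptyset}e_j\psi(\theta^{(j)})\le Ce^h\sum_{n\ge0}e^{-n/2}\int_{|w|^2\le C(\Upsilon+n)}\frac{\psi\,dw}{\Delta+|w|^2},\tag{3}$$
*where the integral is summed over the $2^d$ branches $\theta_l\lessgtr1$. For $\psi=1$ and $d\ge2$, this is $O(e^h\mathcal S)$.*

## 4. Saddlepoint approximations for $\Lambda$

Assume (G0)–(G3). We begin with the unmodified integral.

**Theorem 1.** *There is $\lambda_0>0$ such that $P/\hat P-1=O(1/b)$ for $\lambda\le\lambda_0$. For $\lambda\ge\lambda_0$ and $h\ge h_0$,*
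$$\Big|\frac{P(\lambda)}{\hat P(\lambda)}-1\Big|\le C\begin{cases}h^{-1/2},&k\ge5,\\ h^{-1/2}\log(3h/\Delta),&k=4,\\ \Delta^{-1/2}/\log(3h/\Delta),&k=3.\end{cases}$$
*In particular, $P/\hat P\to1$ whenever $b(\log k!-\lambda)\to\infty$.*

To recover the rate $1/b$, we replace Lebesgue measure in each coordinate by the ratio of the exact paired law to its saddlepoint density. Let $\beta_l(ds)=\mathcal C_l(ds)/r_l(s)$ on $[0,g_{\cdot l}/2]$, and $\beta_l(ds)=ds$ beyond. Put
$$\tilde P(\lambda)=k!^{1-b}\int_{E_h}r(s)\prod_{l=1}^d\beta_l(ds_l).$$
Where $s_l=0$ precisely for $l\in I$, the ratio $r/\prod_{l\in I}r_l$ is read as the face density $r^I$.

**Theorem 2.** *For every $k\ge3$, uniformly for $0\le\lambda\le\log k!$,*
$$\mathrm P(\Lambda\ge\lambda)=\tilde P(\lambda)\{1+O(1/b)\}.$$

*Remark.* The proof shows that $\mathcal C_l$ need only be used exactly for $s=O(b^{-99/100})$, where just the $O(b^{1/100})$ smallest gaps take part. Elsewhere $\beta_l$ may be replaced by $\varrho_l^*(s)\,ds$.

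Away from $\mathcal K$, the correction reduces to one constant for each type of facet. Define
$$\gamma_l=\frac12\Big[\sum_{U\subset\{1,\dots,b\}}\sup_{\theta\in\mathbf R}e^{-\theta g_l(U)-K_l(\theta)}-\int_{\mathbf R}\sqrt{v_l(\theta)/2\pi}\,d\theta\Big].$$
Let $\hat P_l(\lambda)=k!^{1-b}\int_{E_h\cap\{s_l=0\}}r^{l}$ be the saddlepoint integral over the $\binom kl$ facets of type $l$. With $c_b=b^{d/2}/\{2^{d/2-1}\Gamma(d/2)\}$, define $G$ and $G_l$ by
$$\hat P(u^2/2)=c_b\int_u^\infty t^{d-1}e^{-bt^2/2}G(t)\,dt,\qquad \hat P_l(u^2/2)=\frac{c_b}{\sqrt b}\int_u^\infty t^{d-1}e^{-bt^2/2}G_l(t)\,dt,$$
taking continuous versions off $\mathcal K$. For $u^2/2<\log k$, $G$ is the function in SR and every $G_l$ vanishes. Let $Q_d$ be the upper tail of $\chi^2_d$.

**Theorem 3.** *Let $\lambda=u^2/2\in(0,\log k!)$ be at distance at least $\varepsilon$ from $\mathcal K$. Then $\gamma_l=O(1)$, $\hat P_l=O(b^{-1/2}\hat P)$ and*
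$$P(\lambda)=\Big\{\hat P(\lambda)+\sum_l\gamma_l\hat P_l(\lambda)\Big\}\{1+O(1/b)\}.\tag{4}$$
*With $\tilde G=G+b^{-1/2}\sum_l\gamma_lG_l$ and $u^*=u-\log\tilde G(u)/(bu)$,*
$$P(\lambda)=Q_d(bu^2)\{1+O(1/b)\}+\frac{c_b}bu^{d-2}e^{-bu^2/2}\{\tilde G(u)-1\},$$
$$P(\lambda)=Q_d(bu^{*2})\{1+O(1/b)\}.$$

**Theorem 4.** *Under the model of Lemma 1, let $\lambda\in(\log k,\log k!)\setminus\mathcal K$. There is $c>0$ such that, for all large $b$, with probability at least $c$,*
$$P(\lambda)\le(1-cb^{-1/2})\hat P(\lambda).$$
*The same holds with $\hat P$ replaced by either formula of Theorem 3 computed with $G$ instead of $\tilde G$.*

So $\log k$ is the exact limit of the range on which the formulas of SR have error $O(1/b)$.

*Remark.* Our conditions concern the small gaps, and are not implied by conditions (A1)–(A4) used in SR. They exclude rank scores. Lemma 1 does not cover unbounded densities, such as the squared exponential density in the simulations of SR.

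## 5. Proofs of the results of Sections 2 and 3

**Proof of Lemma 1.** Condition (G0) holds almost surely. Let $f$ and $F$ be the density and distribution function of an error $e$. The gap vector has density $k!\int\prod_jf(x+g_1+\dots+g_{j-1})\,dx$, which is at most $C\Pr(|e|\ge\frac12\sum g_l)$. Hence
$$\mathrm E[R^{2p};g_l\le x]\le C\min(x,1),\qquad \mathrm E[R^{2p};g_l\le x,\,g_m\le y]\le Cxy.$$
The density of $g_l$ at $x$ is a multiple of $\int F^{l-1}(y)f(y)f(y+x)\{1-F(y+x)\}^{k-l-1}dy$. This is continuous and positive at $0$, so it is bounded below on some $[0,x_0]$.

Each sum $Y$ in (G1) or (G2) is zero or at least one. Its mean and variance are $O(\mu)$, with $\mu=b\min(x,1)$ or $\mu=bxy$. For large $T$, Markov's and Chebyshev's inequalities give $\Pr(Y>T\mu)\le C\min(\mu,T^{-2}\mu^{-1})$. These bounds sum to $O(1/T)$ over any geometric sequence of $\mu$. Taking dyadic $x\le1$, together with $x=\infty$, proves (G1). For (G2), take dyadic $x,y$ with $x/y=2^n$ and $T=cM2^{\eta|n|}$, and sum over $n$.

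For (G3), let $\sigma$ be dyadic with $n=b/\sigma\ge M_0$, and keep the gaps in $[x_0/2\sigma,x_0/\sigma]$. Their number is $\asymp n$, except with probability $Ce^{-cn}$. This settles $|\xi|\le1/x_0$. For larger $|\xi|$, the sum of $1-\cos(\xi\sigma g)$ over these gaps has mean at least $cn$ and Lipschitz constant $O(n)$ in $\xi$. Chernoff's bound on a grid of $O(n^p)$ points gives the lower bound $cn$, except with probability $Cn^pe^{-cn}$. Intermediate $\sigma$ follow by rescaling $\xi$, and the sum over dyadic $n\ge M_0$ is small. For $b/\sigma\le M_0$ and $M$ large, $|\xi|$ is small and the smallest gap alone suffices, since $bg_{*l}$ and its reciprocal are tight. ∎

**Proof of Lemma 2.** By (G3), $\sum_i(\sigma g_{il})^ne^{-\sigma g_{il}}\ge cb/\sigma$ for $n=0,1,2$. Together with (G1), this gives $g_{*l}\asymp1/b$.

Fix a block, drop the index $i$, and let $Z(z)=\sum_\pi e^{-z\cdot D(\pi)}$. Consider a polydisc about $\theta$. Its radius in coordinate $m$ is $c/R$ if $\theta_m<1$. Otherwise it is $c\sigma_l$ for $m=l$ and $c\theta_m$ for $m\ne l$. On it $|(z-\theta)\cdot D|\le c(\theta\cdot D+k^2)$. So, for small $c$, each of $Z(z)$, $Z(z^l)$ and $1+e^{-z_lg_l}$ stays within $1/2$ of its value at $\theta$, which lies in $[1,k!]$.

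By Cauchy's inequalities it suffices to bound the logarithms on the polydisc, at the cost of a factor $CR^{|\alpha|}$. If $\theta_l<1$, a constant bound and (G1) suffice. Let $\theta_l\ge1$ and $\Theta=\sigma_lN_l/b$, so that $|e^{-z_lg_l}|\le\Theta e^{-\sigma_lg_l/2}$. A permutation not preserving $\{1,\dots,l\}$ has $D_l\ge g_l$. Summing over blocks by (G1) proves (a).

For (b), let $g'$ be the smallest gap adjacent to $g_l$. We use the following fact.

> **(S)** Let $\pi$ preserve $\{1,\dots,l\}$, with the values $l$ and $l+1$ in positions $j\le l<j'$. Swapping these values adds $g_l$ to $D_m$ for $j\le m<j'$ and changes nothing else. For such $m\ne l$ we already have $D_m(\pi)\ge g'$. Every permutation which neither preserves $\{1,\dots,l\}$ nor arises from such a swap has $D_l\ge g_l+g'$.

Thus $Z(z)-(1+e^{-z_lg_l})Z(z^l)$ is a sum of terms of two kinds. The first kind is $O(|e^{-z_l(g_l+g')}|)$. The second is
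$$e^{-z\cdot D(\pi)}e^{-z_lg_l}(e^{-g_l\zeta}-1),\qquad \zeta=\sum_{j\le m<j',\,m\ne l}z_m.$$
If this sum is nonempty, let $t\ge\theta_-:=\min_m\theta_m$ be its value at $\theta$. Then $|e^{-z\cdot D(\pi)}|\le Ce^{-tg'/2}$ and $|e^{-g_l\zeta}-1|\le C\min\{1,g_l(t+1/R)\}$. The product of these two bounds is at most $C\min(1,g_l/g')e^{-\theta_-g'/4}$. So both kinds of term are at most
$$C\Theta\,(1+\sigma_lg')^{-1}e^{-\sigma_lg_l/4-\theta_-g'/4}.\tag{5}$$

Group the blocks by the least $n,n'\ge0$ with $\sigma_lg_l\le2^n$ and $\sigma_lg'\le2^{n'}$. By (G2), the blocks with $g'\le1$ contribute at most
$$C\Theta b\sigma_l^{-2}\sum_{n\ge0}\ \sum_{2^{n'}\le2\sigma_l}2^{n+\eta(n+n')}\exp(-c2^n-c2^{n'}\theta_-/\sigma_l)\le CN_l\varepsilon_l.$$
By (G1), those with $g'>1$ contribute $O(N_l/\sigma_l)$. This proves (b).

If $k=3$ and $t=O(1)$, the factor $\min(1,g_l/g')$ can be replaced by $Cg_l$, and the sum is $O(N_l/\sigma_l)$. Also, by (G2),
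$$\text{no block has two gaps below }b^{-3/5}.\tag{6}$$
So (5) is at most $C\Theta e^{-cb^{3/20}}$ when $\sigma_-\ge b^{3/4}$. The bounds for $H=K-\sum\theta_m\partial_mK$ follow from the radii chosen and from $N_l\theta_l/\sigma_l\le Cb/\sigma_l$.

For (c), the identity has $\mathrm P_\theta$-probability at least $1/k!$ in each block. The transposition $(l,l+1)$ has probability at least $e^{-\theta_lg_l}/k!$, and its $D$ is $g_l$ times the $l$th unit vector. Hence $s_l\ge c\sum_ig_{il}e^{-\theta_lg_{il}}$ and $\xi^TV\xi\ge c\xi_l^2v_l$ for each $l$. The opening estimate gives the lower bounds in (c), using the smallest gap if $\theta_l>b$. Part (a) gives the upper bounds.

Finally, consider $\bar V_{mm'}$ with $N_m\le N_{m'}$. If $N_m\le N_l$, then $\sigma_m\ge\sigma_l$, and (b) with index $m$ shows that the entry is $\delta_{mm'}+O(\sigma_l^{-1+\eta})$ at both points. Otherwise (b) with index $l$ bounds the difference by $CN_l\varepsilon_l/N_m$. Derivatives are treated in the same way. ∎

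**Proof of Lemma 3.** Suppose all $\theta_l\le b$. Let $\phi$ be the characteristic function of $(\sigma_l(D_l-s_l))_l$ under $\mathrm P_\theta$. The identity and the transposition show that the factor for block $i$ satisfies $|\phi_i(\xi)|^2\le1-ce^{-\sigma_lg_{il}}\{1-\cos(\xi_l\sigma_lg_{il})\}$. Applying (G3) for each $l$,
$$|\phi(\xi)|\le\exp\Big\{-c\sum_lN_l\min(\xi_l^2,1)\Big\},\qquad|\xi_l|\le M^{-1}N_l^p.\tag{7}$$

We use Selberg's functions (Vaaler, 1985). The indicator of an interval lies between integrable functions $u^\pm$ whose Fourier transforms vanish off $[-T,T]$, with $\int(u^+-u^-)=4\pi/T$. The indicator of a box then lies between $\prod u_l^+$ and $\prod u_l^+-\sum_l(u_l^+-u_l^-)\prod_{m\ne l}u_m^+$.

(a) Take $s(\theta)\in B_j$ and truncate each $\theta_l$ at $b$. By Lemma 2(a), $K+\theta\cdot s$ increases by at most a constant. At the truncated point, the majorant with $T=1/M$ and (7) give $\mathrm P_\theta(B_j)\le C\prod(1+j_l)^{-1/2}$. Undoing the tilt bounds $\mathcal C(B_j\cap\mathcal D)$. Lemma 2(c) gives $r\asymp e^{H}\prod(\sigma_l/s_l)^{1/2}$, and hence the bounds on $r$. The Lipschitz property follows from (1), Lemma 2 and $\partial\theta/\partial s=-V^{-1}$.

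(b) Tilting gives $\mathcal C(Q)=e^{H(\theta)}\mathrm P_\theta(Q)\{1+O(\delta)\}$. Take $T=N^{2\nu}$. In scaled coordinates, the transforms of both Selberg functions of $Q$ equal its volume times $1+O(N^{-\nu}+\delta|\xi|)$. By (7) it remains to evaluate $\int_{[-T,T]^d}\phi$.

By Lemma 2(a), a scaled cumulant with indices $l_1,\dots,l_n$ is $O(\min_uN_{l_u})$. So standardized cumulants of order $n$ are $O(N^{1-n/2})$. The same bounds hold on half the polydisc. Since $\max R_i\le(Mb)^{1/p}$, this includes the standardized frequencies $|y|\le N^{1/10}$. By (7), the other frequencies contribute a relative $O(e^{-cN^{1/5}})$.

On $|y|\le N^{1/10}$, expand $\log\phi$ to order $2\nu+1$, exponentiate and integrate. Give a cumulant of order $n$ the weight $n/2-1$. Terms of half-integer weight are odd in $y$ and integrate to zero. We obtain the Gaussian integral times $\varrho+O(N^{-\nu})$, where $\varrho$ is the sum of the terms of weights $0,1,\dots,\nu-1$. This proves (b).

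(c) Let $\sigma_l=\sigma_+$, and divide the $m$th scaled coordinate by $\sqrt{N_m}$. By Lemma 2(b), the cumulants of order $n\ge2$ differ from those of $K_l(\theta_l)+K(\theta^l)$ by $O(\varepsilon_lN^{1-n/2})$. Each term of $\varrho$ is a polynomial in these cumulants and the inverse covariance matrix. So $\varrho$ changes by $O(\varepsilon_l/N)$. For independent components the series multiply, up to $O(N^{-\nu})$. Repeating the argument on the face gives $\prod\varrho_l(\theta_l)$.

If $\sigma_l$ is bounded, both $\varrho_l(\theta_l)$ and $\varrho_l^*(s_l)$ are $1+O(1/b)$. Otherwise $s_l=-K_l'(\theta_l)\{1+O(\varepsilon_l)\}$, so the paired saddlepoint of $s_l$ is $\theta_l+O(\sigma_l\varepsilon_l)$. The bound $\sigma_l\varrho_l'=O(1/N_l)$ completes the proof. ∎

**Proof of Lemma 4.** Let $J=(2\pi)^{-d/2}|V|^{1/2}d\theta$, so that $r\,ds=e^HdJ$. For $\theta_l\le Cb$, Lemma 2 gives $dJ\asymp dw\asymp\prod w_l\,d\log\theta_l$, and
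$$-\frac d{dt}H(e^t\theta)\Big|_{t=0}=\theta^TV\theta\asymp|w|^2.\tag{8}$$
Let $I=\{l:\theta_l\ge1\}$, and let $H_I$ be the value of $H$ at the point with coordinates $\infty$ on $I$ and $0$ elsewhere. Lemma 2(a), (1) and (8) give
$$|H-H_I|\le C(1+|w|^2),\qquad|w|^2\le C\{1+\min(H,\,b\log k!-H)\}.\tag{9}$$

For the lower bound, take the rays on which all ratios $\theta_l/\theta_m$ lie in $[1/2,2]$. By (8) and (9), each crosses $h-1\le H\le h-\frac12$ where all $w_l^2\asymp\Upsilon$, in a time $t\asymp1/\Upsilon$. This gives $ce^h\Upsilon^{(d-2)/2}$.

If $d=2$ and $\Delta/\Upsilon$ is small, then $\lambda$ is near $\log3$. Take instead the rays through the points with $\theta_1\le1\le\theta_2$ and $w_1=w_2=x\in[\sqrt\Delta,c\sqrt b]$. At these points $|H-h|\le Cx^2$. Along the ray, $w_1$ grows exponentially forwards and $w_2$ backwards. So the band is crossed within bounded time, where $w_1\asymp w_2\asymp x$. Each ray contributes $\asymp e^h$, and their labels $\log(\theta_2/\theta_1)$ fill an interval of length $\asymp\log(b/\Delta)$.

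For (3), truncate $\theta^{(j)}$ at $b$ and attach to it the box $\prod[\theta_l,\theta_l+\sigma_l^2/b]$. By Lemma 2, these operations change $H$, $w$ and each $\sqrt{bs_l}$ by $O(1)$. So the boxes have bounded overlap, and each has $J$-measure $\asymp\prod(1+j_l)^{-1/2}$. The sum is therefore at most $C\int e^H\psi\,dJ$, taken over $H\le h+C$ and $\theta_l\le2b$.

Split this region into bands $|H-h+n|\le1$. In each band, substitute $e^t\theta$ for $\theta$ and average over $0\le t\le1$. Both $\psi$ and the density of $J$ change by bounded factors. By (8), the time spent in the band is at most $C/(1+|w|^2)$. By (9), it is zero unless $|w|^2\le C(\Upsilon+|n|)$ and $\Delta\le C(1+|n|+|w|^2)$. Summing over the bands gives (3). ∎

## 6. Proofs of the theorems of Section 4

**Proof of Theorem 1.** By (2) and Lemma 3(a), each cell contributes an error $O(e_j/N)$. By (8), a point with some $\theta_l\ge1$ has $\Lambda\ge c$. There are $O(b^d)$ cells, so for $\lambda\le\lambda_0$ those containing such a point are exponentially negligible. The others have $N=b$, and Lemma 4 gives the first claim.

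For $\lambda\ge\lambda_0$ we have $\Upsilon\asymp h$. Use (3) with $\psi=1/N$, noting that
$$1/N\le1/b+C\sum_l1\{\theta_l\ge1\}/(1+w_l^2).$$
Integrating out $w_l$ leaves $\int dw'/(\Delta+|w'|^2)$ over a ball of radius $C\sqrt{h+n}$ in $\mathbf R^{d-1}$. After summing over $n$, this gives $O(\Delta^{-1/2})$, $O(\log(3h/\Delta))$ and $O(h^{(d-3)/2})$ for $d=2$, $d=3$ and $d\ge4$ respectively. Divide by $\mathcal S$. ∎

**Proof of Theorem 2.** Put $j_0=\lceil b^\eta\rceil$ and $s_*=j_0^2/b$. Let $\hat\beta_l$ equal $\beta_l$ on $[0,s_*)$ and $\varrho_l^*(s)\,ds$ beyond. Write $\tilde{\mathcal C}=r\prod\beta_l$ and $\hat{\mathcal C}=r\prod\hat\beta_l$. We first show that, for convex $E\subset B_j\cap\mathcal D$,
$$|\mathcal C(E)-\hat{\mathcal C}(E)|+|\tilde{\mathcal C}(E)-\hat{\mathcal C}(E)|\le Cb^{-1}e_j(\sigma_+/\sigma_-)^{1/4}.\tag{10}$$
Let $I=\{l:j_l<j_0\}$.

*Step 1: cells with $I$ empty.* Here $N^{-\nu}=O(1/b)$ and $\varepsilon_l/N_l\le b^{-1}(\sigma_+/\sigma_-)^\eta$. The first term of (10) is bounded by (2) and Lemma 3(c). Lemma 3 for the paired design gives $\beta_l(Q)=\hat\beta_l(Q)\{1+O(1/b)\}$ for the intervals of a tiling that has $g_{\cdot l}/2$ as a division point. Since $\log r$ is Lipschitz, tiling bounds the second term.

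*Step 2: cells with $I$ nonempty.* Put $\delta=b^{-1}$ if $\sigma_-\ge b^{3/4}$ throughout the cell, and $\delta=b^{-1+7\eta}$ otherwise. For $l\in I$ we have $\sigma_l\ge cb^{1-\eta}$. So $\delta\le Cb^{-1}(\sigma_+/\sigma_-)^{1/4}$, and it suffices to obtain an error $O(\delta e_j)$.

Let $s=s(\theta)\in E$ and $s'=s(\theta^I)$. Apply Lemma 2 successively to the indices in $I$, for which $b^\eta\varepsilon_l=O(\delta)$. It gives
$$H(\theta)=H(\theta^I)+\sum_{l\in I}H_l(\theta_l)+O(\delta),\qquad q(\theta)=q(\theta^I)\{1+O(\delta)\}.$$
It also gives $s_l=-K_l'(\theta_l)\{1+O(\varepsilon_l)\}$ for $l\in I$, and $\sigma_m|s_m-s_m'|=O(\delta)$ for $m\notin I$. In this range $s_l(\log r_l)'(s_l)=O(b^\eta)$. Hence
$$r(s)\Big/\prod_{l\in I}r_l(s_l)=r^I(s')\{1+O(\delta)\}.\tag{11}$$

Call block $i$ *special* for $l\in I$ if $g_{il}<s_*$. By (G1), there are $O(b^{2\eta})$ special blocks. By (G2), all their other gaps exceed $b^{-4\eta}$. If $D_l<s_*$, a block that is not special for $l$ has $D_{il}=0$. By (S), a special block has $D_{il}\in\{0,g_{il}\}$.

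Consequently, the arrangements with $D_l<s_*$ for all $l\in I$ correspond one-to-one to pairs consisting of:

- an arrangement on the face $I$;
- sets $U_l$, for $l\in I$, with $g_l(U_l)<s_*$.

The correspondence swaps the values $l$ and $l+1$ in the blocks of $U_l$. It produces $D_l=g_l(U_l)$ for $l\in I$, and increases each other $D_m$ by at most $ds_*$.

If $\sigma_m\le b^{5\eta}$, this increase is $O(\delta)$ in scaled length. If $\sigma_m>b^{5\eta}$, then by (S) it is zero unless some special block of the face arrangement has $D_{im}>0$. That event has $\mathrm P_{\theta^I}$-probability $O(be^{-b^\eta})$. A face arrangement relevant to the cell has $\theta\cdot D\le\theta\cdot s'+C$, summing over the coordinates outside $I$, because swaps only increase $D$. So there are $O(be^{-b^\eta}e^{H(\theta^I)})$ such exceptional face arrangements, which is negligible.

Fix the sets $U_l$, and hence $s_I$. Apart from the exceptions, the number of arrangements in $E$ lies between the $\mathcal C^I$-measures of the inner and outer parallel sets, at scaled distance $C\delta$, of the convex slice of $E$ at $s_I$. Tile the slice, and apply Lemma 3(b),(c) on the face at the points $s'$. By (11), both measures equal
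$$\int_{\text{slice}}\frac{r(s)}{\prod_{l\in I}r_l(s_l)}\prod_{m\notin I}\varrho_m^*(s_m)\,ds_m$$
up to $O(\delta)$ times the size of the face cell. Sum over the $U_l$, using Lemma 3(a) for the paired designs. This gives $\mathcal C(E)=\hat{\mathcal C}(E)+O(\delta e_j)$. The comparison with $\tilde{\mathcal C}$ follows from (11) and Step 1 in the coordinates outside $I$. If $I$ contains every index, (11) alone suffices. This proves (10).

*Step 3: summation.* If $h$ is bounded, the errors (10) sum to $O(1/b)$, while $\mathcal C(E_h)\ge1$. For large $h$, Theorem 1 and Lemma 4 give $\mathcal C(E_h)\ge ce^h\mathcal S$. The case $\lambda\le\lambda_0$ is handled as in Theorem 1.

For $\lambda\ge\lambda_0$, (1) gives $\sigma_+/\sigma_-\le Ch/N$. If $d\ge3$, then
$$\int_{|w|^2\le Ch}(h/w_l^2)^{1/4}|w|^{-2}\,dw\le Ch^{(d-2)/2}.$$
So (3) bounds the total error by $Cb^{-1}e^h\mathcal S$, which proves the theorem for $k\ge4$.

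*Step 4: the case $k=3$.* Let $\psi=1+\{(1+|w|^2)/N\}^{1/4}$. In polar coordinates, (3) gives $O(e^h\mathcal S)$ for this $\psi$. So it suffices to prove (10) with $(\sigma_+/\sigma_-)^{1/4}$ replaced by the value of $\psi$ at some point of the cell.

If the cell contains a point with $\theta_1,\theta_2\ge1$, then $1+|w|^2\asymp b/\sigma_-$ there, and (10) suffices. Otherwise $\sigma_-=1$. If $I$ is empty, the last clause of Lemma 2(b) makes the error in Step 1 $O(e_j/b)$. If not, by symmetry take $I=\{2\}$. If $\theta_1\ge b^{-1/4}$ at some point, then $|w|^2\ge b^{1/2}$ there, and $\delta\le C\psi/b$.

It remains to treat $\theta_1<b^{-1/4}$. Put $y=(g_{\cdot1}+s_2)/2-s_1$ and $\vartheta=\theta_2+\theta_1/2$. Listing the six permutations shows that $K+\theta_1g_{\cdot1}/2$ equals
$$\sum_i\log\Big\{2\cosh\tfrac{\theta_1g_{i1}}2+2e^{-\vartheta g_{i2}}\cosh\tfrac{\theta_1(g_{i1}+g_{i2})}2+2e^{-\vartheta(g_{i1}+g_{i2})}\cosh\tfrac{\theta_1g_{i2}}2\Big\}.$$
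Write this as $K_0(\theta_1)+K_2(\vartheta)+W(\theta_1,\vartheta)$, where $K_0=\sum_i\log\{2\cosh(\theta_1g_{i1}/2)\}$.

By Lemma 2, the scaled derivatives of $W$ are $O(N_2\varepsilon_2)$. Moreover $W$ is even in $\theta_1$, and by (6) $W(0,\vartheta)$ and its scaled derivatives are $O(N_2b^{-2})$. Each bound used for (11) therefore gains a factor $b^{-1/4}$. The only exception is the bound on $\partial_1^2W$, which is divided by $v_1\asymp b$. Thus
$$r(s)/r_2(s_2)=r_0(y)\{1+O(1/b)\},$$
where $r_0$ is the saddlepoint density of $K_0$.

Given $U_2$, the variable $y$ is exactly the signed sum $\frac12\sum_i\pm(g_{i1}+g_{i2}1\{i\in U_2\})$. Lemma 3 applies to this paired design at $\sigma=1$, since only $O(b^{2\eta})$ gaps have changed. Its generating function differs from $K_0$ by an even function that vanishes at zero and, by (G1), has derivatives $O(\delta)$. Its saddlepoint density is therefore also $r_0(y)\{1+O(1/b)\}$. Tiling gives the error $O(e_j/b)$, as required. ∎

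**Proof of Theorem 3.** Let $F(x)=e^x1\{x\le0\}$ and $J_l(d\theta)=\sqrt{v_l/2\pi}\,d\theta$ on $[0,\infty)$. For a product measure $\mu$ on $[0,\infty]^d$, put
$$T(\mu)=\int F(H-h)\,q\,d\mu.$$
Then $\hat P=k!\,e^{-b\lambda}T(\prod J_l)$. Replacing $J_l$ by a unit mass at $\infty$ gives $\hat P_l$. Each $J_l$ has mass $\asymp\sqrt b$, and $\mathcal S\asymp b^{d/2-1}$. So errors $O(b^{d/2-2})$ in $T$ are permitted.

*Step 1: integration by parts.* Let $\chi$ be smooth and decreasing, equal to $1$ on $[0,L]$ and $0$ beyond $2L$. Put $\theta_l'=\chi(\theta_l)\theta_l$ and $X=\sum\theta_l'\partial_l$. On $|H-h|\le\varepsilon b/2$, (9) gives $|w|^2\ge cb$. By Lemma 2,
$$-XH=\theta'^TV\theta'+\theta'^TV(\theta-\theta')\ge cb-Cb/L.$$
Fix $L$ so that the right side is at least $cb/2$.

Let $\mathcal Lf=-\sum_lv_l^{-1/2}\partial_l(v_l^{1/2}\theta_l'f/XH)$. Suppose each factor of $\mu$ equals $J_l$ or zero on $[0,2L]$, and $f$ is supported where $|H-h|\le\varepsilon b/2$. For Lipschitz $\varphi$,
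$$\int\varphi'(H)f\,d\mu=\int\varphi(H)\,\mathcal Lf\,d\mu.\tag{12}$$
There are no boundary terms, because $\theta_l'$ vanishes at $0$ and at $2L$.

Take $f=q\chi_0((H-h)/b)$, with a smooth cutoff $\chi_0$ equal to $1$ near zero. Let $F_2$ be the second antiderivative of $F$ that vanishes at $-\infty$. Applying (12) twice gives $T(\mu)=\int\Psi\,d\mu$ up to an exponentially small error, where $\Psi=F_2(H-h)\mathcal L^2f$.

Now $b\Psi$ is a bounded Lipschitz function of $H/b$, $q$ and their derivatives in the coordinates $\theta_m\le2L$. By Lemma 2,
$$|\Psi|\le C/b,\qquad|\Psi(\theta)-\Psi(\theta^l)|\le Cb^{-1}\sigma_l^{-1+\eta}.\tag{13}$$
In particular, $\hat P_l=O(b^{-1/2}\hat P)$.

*Step 2: passage to saddlepoint coordinates.* Let $\mu_l$ be the image of $e^{-H_l^*}\mathcal C_l$, restricted to $[0,g_{\cdot l}/2]$, under the paired saddlepoint map. By symmetry, $\gamma_l$ is the total mass of $\mu_l-J_l$. Let $t_l$ be the paired saddlepoint of $s_*$. Define $\hat\mu_l$ to be $J_l$ on $[0,2L]$, $\varrho_lJ_l$ on $(2L,t_l]$, and $\mu_l$ on $(t_l,\infty]$. We claim that
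$$e^{-h}\mathcal C(E_h)=T\Big(\prod\hat\mu_l\Big)+O(b^{d/2-2}).\tag{14}$$

Put $\delta=b^{-1+7\eta}$. On the region where $\theta_l>t_l$ precisely for $l\in I$, send $\theta$ to the point of $\mathcal D$ with coordinates $-K_l'(\theta_l)$ for $l\in I$ and $s_m(\theta^I)$ for $m\notin I$. Compare the image of $e^Hq\prod\hat\mu_l$ with $\hat{\mathcal C}$.

By Lemma 3(c) and the estimates leading to (11), their densities agree up to a relative error $O(b^{-1}(h/N)^{1/4})$. Their domains differ only by layers of scaled thickness $O(\delta)$, along $s_m=s_*$ and along the walls of $\mathcal D$. These layers lie in cells with $N=O(b^\eta)$, where $\delta\le Cb^{-1}(h/N)^{1/4}$. By (3), all these errors are permitted.

Finally, $H^*$ at the image point equals $H(\theta)$ if $I$ is empty, and $H(\theta)+O(\delta)$ otherwise. The mass of $\hat\mu_l$ on $(t_l,\infty]$ is $O(b^{\eta/2})$. By (12), the part of $\{|H-h|\le C\delta\}$ with $I$ nonempty therefore has measure $O(\delta b^{-1}b^{(d-1+\eta)/2})$, which is permitted. With (10), this proves (14).

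*Step 3: expansion.* In both $\hat\mu_l$ and $J_l$, move the mass on $(t_l,\infty]$ to $\infty$. By (13), this changes each integral of $\Psi$ by $O(b^{d/2-2})$, and the facet integrals by less. Let $\alpha_l$ be the resulting difference $\hat\mu_l-J_l$.

For large $j$, Lemma 3 gives $\mu_l=\varrho_lJ_l+O(j^{-\nu-1/2})$ on the $j$th paired cell. So $\mu_l-J_l$ gives every cell the mass $O((1+j)^{-3/2})$. Hence $\gamma_l$ and the atom of $\alpha_l$ at $\infty$ are $O(1)$, and $\alpha_l$ has total mass $\gamma_l+O(b^{-1/2})$. On $(2L,t_l]$ its density is $O((b\theta)^{-1/2})$. Therefore
$$\int d|\alpha_l|=O(1),\qquad\int_{[0,\infty)}\sigma_l^{-1+\eta}\,d|\alpha_l|=O(b^{-1/2}).$$

Expand $\prod(J_l+\alpha_l)$. By (13), the terms containing at least two factors $\alpha_l$ contribute $O(b^{d/2-2})$. The term containing $\alpha_l$ alone contributes
$$\gamma_l\int\Psi(\theta^l)\prod_{m\ne l}dJ_m+O(b^{d/2-2}).$$
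This proves (4).

*Step 4: closed forms.* Let $\varphi$ be smooth and supported where $\chi_0((\cdot-h)/b)=1$. By (12), $|\int\varphi'(H)\,dJ|\le Cb^{d/2-2}\|\varphi\|_1$. So near $h$, the image of $J$ under $H$ has a density with Lipschitz constant $O(b^{d/2-2})$. It follows that
$$\hat P(u^2/2)=b^{-1}c_bu^{d-2}e^{-bu^2/2}\{G(u)+O(1/b)\},\qquad G(u)\asymp1.$$
The same argument applies to $\sqrt b\,\hat P_l$, with $G_l=O(1)$. Thus
$$P=b^{-1}c_bu^{d-2}e^{-bu^2/2}\,\tilde G(u)\{1+O(1/b)\}.$$
Both formulas now follow from $Q_d(bu^2)=b^{-1}c_bu^{d-2}e^{-bu^2/2}\{1+O(1/b)\}$. ∎

**Proof of Theorem 4.** Consider a paired design satisfying (G1) and (G3) with a fixed constant. By Step 3 above, its $\gamma_l$ is bounded. Adjoin one gap $g_0=\tau/b$. We show that, as $\tau\to0$, uniformly over such designs, $\gamma_l$ changes by
$$\tfrac12\big(1-\sqrt{\pi/2}\big)+o(1)<-\tfrac1{10}.\tag{15}$$

Each term of the sum defining $\gamma_l$ splits into two. For $U=\emptyset$, the old term is $1$. The new terms are $1$ and $\frac12+o(1)$, the lower bound for the second coming from $\theta=b/\sqrt\tau$. The full set is symmetric.

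For any other $U$, we may assume $s=g_l(U)\le g_{\cdot l}/2$. Evaluating at the old maximizer shows that the two new terms sum to at least the old one. The new maximizers satisfy $|K_l'(\theta)+s|\le g_0$, so they are $O(\sqrt{b/s})$ by (1). The added block contributes a factor at most $\frac12+|\theta|g_0/4$ to each term. The relative increase is therefore $O(\tau/\sqrt{bs})$. Since $bs\ge c$, Lemma 3(a) bounds the total of these increases by $C\tau\sum_j(1+j)^{-3/2}$. Hence the sum increases by $1+o(1)$.

The new block adds $v_0=g_0^2/\{4\cosh^2(\theta g_0/2)\}$ to $v_l$, and $\int_{\mathbf R}\sqrt{v_0}=\pi$. On $|\theta|\le b/\sqrt\tau$ the integral of $\sqrt{v_0}$ is $o(1)$. On the complement, the integral of $\sqrt{v_l}$ is $o(1)$ by Lemma 2(c). So the integral in $\gamma_l$ increases by $\sqrt{\pi/2}+o(1)$. This proves (15).

The enlarged design satisfies the conditions with a larger constant, so the step can be repeated. Given $M_1$, we can therefore find $n$ and disjoint intervals $[\tau_u,2\tau_u]$, $u=1,\dots,n$, as near zero as we wish, with the following property. Starting from any design with constant $M_1$, adjoining one gap from each $[\tau_u/b,2\tau_u/b]$ gives $\gamma_l\le-1$.

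Choose $M_0$ so that (G0)–(G3) hold with probability at least $1/2$. Select $nd$ blocks and label them by the pairs $(l,u)$. Consider the event that:

- the block labelled $(l,u)$ has $bg_l\in[\tau_u,2\tau_u]$, with its other gaps in a fixed interval $[x_1,x_2]\subset(0,\infty)$;
- the unselected blocks satisfy the conditions with constant $M_0$.

By the density bounds in the proof of Lemma 1, this event has probability at least $cb^{-nd}$ when $x_1$ is small and $x_2$ is large. If the $\tau_u$ are small compared with $1/M_0$, the events for different labelled selections are disjoint. So their union has probability at least some $c_1>0$.

On the union, each column without its $n$ smallest gaps satisfies (G1) and (G3), for large $b$, with a constant $M_1$ depending only on $M_0$. Choosing $n$ and the $\tau_u$ for this $M_1$ gives $\gamma_l\le-1$ for every $l$.

Now take $M$ so large that (G0)–(G3) fail for the whole design with probability less than $c_1/2$. With probability at least $c_1/2$, (4) then gives
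$$P/\hat P\le1-\hat P_1/\hat P+O(1/b).$$
The facet $s_1=0$ is a design with $k-1$ treatments, on which $\Lambda$ ranges over $[\log k,\log k!]$. Lemma 4 on that facet gives $\hat P_1\ge cb^{-1/2}\hat P$, which proves the first claim. By Step 4 of the previous proof, both formulas computed with $G$ equal $\hat P\{1+O(1/b)\}$, which proves the second. ∎

## References

Barndorff-Nielsen, O. E. and Klüppelberg, C. (1999). Tail exactness of multivariate saddlepoint approximations. *Scand. J. Statist.* **26** 253–264.

Fisher, R. A. (1935). *The Design of Experiments*. Oliver and Boyd, Edinburgh.

Grünwald, P. and Harremoës, P. (2009). Regret and Jeffreys integrals in exp. families. arXiv:0903.5399.

Kolassa, J. and Robinson, J. (2011). Saddlepoint approximations for likelihood ratio like statistics with applications to permutation tests. *Ann. Statist.* **39** 3357–3368.

Niu, Z., Ray Choudhury, J. and Katsevich, E. (2024). The saddlepoint approximation for averages of conditionally independent random variables. arXiv:2407.08915.

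Robinson, J. (1982). Saddlepoint approximations for permutation tests and confidence intervals. *J. Roy. Statist. Soc. Ser. B* **44** 91–101.

Samonenko, I. and Robinson, J. (2015). A new permutation test statistic for complete block designs. *Ann. Statist.* **43** 90–101.

Szpankowski, W. (1998). On asymptotics of certain recurrences arising in universal coding. *Probl. Inf. Transm.* **34** 142–146.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** 183–216.
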